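\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Qpbar}{\overline{\mathbb{Q}}_p}
\newcommand{\Zpbar}{\overline{\mathbb{Z}}_p}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\OX}{\mathcal{O}[\![X]\!]}
\newcommand{\MF}{\mathcal{MF}}
\newcommand{\MFtor}{\mathcal{MF}_{\mathrm{tor}}}
\newcommand{\cris}{\mathrm{cris}}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\HT}{HT}
\DeclareMathOperator{\Spec}{Spec}

\title[A Short Proof of Potential Diagonalizability]{A Short Proof of Potential Diagonalizability in the Fontaine--Laffaille Range}
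\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K_0$ be finite and unramified over $\Qp$. Gao and Liu proved that a crystalline representation of $G_{K_0}$ is potentially diagonalizable when its Hodge--Tate weights at each embedding differ by at most $p-1$. We give a shorter proof, for all $p$. The pigeonhole principle and a rescaling make the matrix of the divided Frobenius residually diagonal over an unramified extension, and a straight line joins this matrix to its diagonal part.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a prime $p$ and a finite unramified extension $K_0$ of $\Qp$. \emph{Potential diagonalizability} was introduced in \cite[\S1.4]{BLGGT14}, where it serves as the hypothesis at $p$ in automorphy lifting theorems. Lemma 1.4.3 of that paper verifies it for crystalline representations of $G_{K_0}$ with Hodge--Tate weights in $[0,p-2]$, and Gao and Liu \cite{GL14} reached $[0,p-1]$. Using moduli of Breuil--Kisin modules, Bartlett \cite{Bar20} treated $[0,p]$ under an extra condition on the residual representation. See \cite{BLL26} for a recent account of the known cases.

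The proofs in \cite{BLGGT14} and \cite{GL14} identify deformations of a Fontaine--Laffaille module with deformations of a Galois representation. For this, the Fontaine--Laffaille functor has to be fully faithful, with essential image stable under subquotients. Full faithfulness fails on $[0,p-1]$, so Gao and Liu reduce to irreducible representations, restrict to nilpotent modules, and classify the lattices in nilpotent representations. They then obtain a deformation ring from \cite{Ram93}, prove it formally smooth as in \cite{CHT08}, and construct a triangular lift as in \cite{BLGGT14}.

This note reproves their theorem without any of these steps. We only ever pass from torsion modules to Galois representations, never back. So of the functor we need just exactness, preservation of length and compatibility with $D_\cris$, and these hold on all of $[0,p-1]$. The divided Frobenius of a strongly divisible lattice acts on the finite set of complete flags in its reduction, and so some flag is periodic. Over the unramified extension whose degree is the period, the divided Frobenius is therefore residually triangular. After rescaling the basis, its matrix is $\Delta+\varpi B$, with $\Delta$ diagonal and $\varpi$ a uniformizer. The line $\Delta+XB$ then gives a Galois representation over a power series ring, which joins the given representation to a sum of characters. Every result we quote is also an input to \cite{GL14}. Unlike the proof given there, ours does not show that any deformation ring is smooth.

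\medskip
\noindent{\bf Attribution:} The plan of making an unramified base change and then deforming a Fontaine--Laffaille module comes from \cite{BLGGT14} and \cite{GL14}. The rescaling is the usual device for making a reduction semisimple, which those papers use on the Galois side. The counting argument in Proposition \ref{family} is standard (cf.\ \cite{Ram93} and \cite[\S2.4.1]{CHT08}). Our operator on flags is a mod $p$ analogue of Laffaille's operator on lattices \cite{Laf80}. Periodic points of such operators are central to the theory of Higgs--de Rham flows \cite{SZ12,LSZ19}.

\section*{Notations}

For $K/\Qp$ finite we put $G_K=\Gal(\Qpbar/K)$. The unramified field $K_0$ has degree $f$ over $\Qp$, ring of integers $W$ and Frobenius $\sigma$. The coefficient field $E\subset\Qpbar$ is a finite extension of $K_0$, with ring of integers $\bigO$, uniformizer $\varpi$ and residue field $\F$. A $W\otimes_{\Zp}\bigO$-module $M$ decomposes as $\bigoplus_{j\in\Z/f\Z}M_j$, where $W$ acts on $M_j$ through $\sigma^{-j}:W\to\bigO$. A $\sigma$-semilinear, $\bigO$-linear endomorphism of $M$ is the same as a collection of $\bigO$-linear maps $M_j\to M_{j+1}$.

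We use the covariant functor $D_\cris$. On crystalline representations it is fully faithful, commutes with unramified base change, and takes weakly admissible values \cite{Fon94}. For $\tau:K\to\Qpbar$, the multiset $\HT_\tau(\rho)$ consists of the jumps of the filtration on the $\tau$-component of $D_{\mathrm{dR}}(\rho)$. The opposite sign is used in \cite{GL14}; the main theorem is the same with either sign.

\section{Definitions and Preliminaries}

\subsection{Potential Diagonalizability}

Let $\bar\rho:G_K\to\GL_d(\F)$ be continuous, with universal lifting ring $R^\square$ over $\bigO$. Fix labelled weights $H=(H_\tau)$ and a finite extension $K'/K$. By \cite{Kis08}, there is a reduced $\bigO$-flat quotient $R^\square_{H,K'}$ of $R^\square$ whose $\Qpbar$-points are exactly the lifts that are crystalline on $G_{K'}$ and have weights $H$.

Following \cite[\S1.4]{BLGGT14}, let $\rho_1,\rho_2:G_K\to\GL_d(\Zpbar)$ be potentially crystalline, with equivalent reductions and the same weights $H$. One says that $\rho_1$ \emph{connects to} $\rho_2$ if they lie on a common irreducible component of $\Spec(R^\square_{H,K'}\otimes_\bigO\Qpbar)$ for $K'$ large enough. A representation is \emph{potentially diagonalizable} if its restriction to some open subgroup is crystalline and connects to a sum of crystalline characters. By \cite[Lemma 1.4.1]{BLGGT14}, this property is invariant under conjugation by $\GL_d(\Qpbar)$. It thus makes sense for representations over $\Qpbar$, and may be checked on any one stable lattice.

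Given $\tilde\rho:G_K\to\GL_d(\OX)$ and $x\in\varpi\bigO$, we write $\tilde\rho_x$ for the specialization at $X=x$.

\begin{lemma}\label{disc}
Let $\tilde\rho:G_{K_0}\to\GL_d(\OX)$ be continuous. Suppose that the $\tilde\rho_x$, for $x\in\varpi\bigO$, are all crystalline with the same weights $H$. Then each $\tilde\rho_x$ connects to $\tilde\rho_0$.
\end{lemma}

\begin{proof}
Consider the map $R^\square\to\OX$ classifying $\tilde\rho$, and take any $K'$. An element of the kernel of $R^\square\to R^\square_{H,K'}$ maps to a power series that vanishes on $\varpi\bigO$. Such a series is zero by Weierstrass preparation, so the map factors through $R^\square_{H,K'}$. The ring $\OX\otimes_\bigO\Qpbar$ is a domain, being the union of the rings $\bigO_{E'}[\![X]\!][1/p]$ for $E'/E$ finite. Its spectrum therefore maps into one irreducible component of $\Spec(R^\square_{H,K'}\otimes_\bigO\Qpbar)$, and this component contains every $\tilde\rho_x$.
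\end{proof}

\subsection{Fontaine--Laffaille Data in Families}

An object of the category $\MF$ is a finitely generated $W$-module $M$, with direct summands
\[
M=\Fil^0M\supset\Fil^1M\supset\dots\supset\Fil^pM=0
\]
and $\sigma$-semilinear maps $\varphi_i:\Fil^iM\to M$, such that $\varphi_i=p\varphi_{i+1}$ on $\Fil^{i+1}M$ and $\sum_i\varphi_i(\Fil^iM)=M$. The objects of finite length form an abelian category $\MFtor$, in which exactness is detected on the underlying modules \cite[\S1]{FL82}. If $M$ is $W$-free, then $M[1/p]$ is a filtered $\varphi$-module with $\varphi=\varphi_0$.

The following classical statements are all that we use from integral $p$-adic Hodge theory. They hold for every $p$, with no nilpotence hypothesis.

\begin{thm}[Fontaine--Laffaille, Laffaille]\label{FL}
\leavevmode
\begin{enumerate}
\item There is an exact additive functor $T$ from $\MFtor$ to finite $\Zp$-modules with continuous $G_{K_0}$-action, such that the $\Zp$-length of $T(M)$ equals the $W$-length of $M$.
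\item If $M\in\MF$ is $W$-free, then $T(M):=\varprojlim_nT(M/p^nM)$ is a lattice in a crystalline representation, and $D_\cris(T(M)[1/p])\simeq M[1/p]$ functorially in $M$.
\item Every weakly admissible filtered $\varphi$-module $D$ over $K_0$ contains a $W$-lattice $M$ with $\sum_ip^{-i}\varphi(M\cap\Fil^iD)=M$.
\end{enumerate}
\end{thm}

Part (1) is in \cite[Th\'eor\`eme 3.3]{FL82}, our $T$ being the Pontryagin dual of the functor $\underline{\mathrm U}_S$ there. Part (2) is \cite[\S7.14 and Th\'eor\`eme 8.4]{FL82}, and (3) is \cite[Th\'eor\`eme 3.2]{Laf80}.

We describe modules by matrices. Let $R$ be an $\bigO$-algebra. Let $r=(r_{j,b})$ be integers in $[0,p-1]$ and $A=(A_j)$ matrices in $\GL_d(R)$, where $j\in\Z/f\Z$ and $1\le b\le d$. Define $M(r,A)=\bigoplus_jM_j$, where $M_j$ is $R$-free on $e_{j,1},\dots,e_{j,d}$, with filtration and $R$-linear maps $\varphi_i$ given by
\begin{equation}\label{matrix}
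\Fil^iM_j=\bigoplus_{b:\ r_{j,b}\ge i}Re_{j,b},\qquad
\varphi_i(e_{j,b})=p^{\,r_{j,b}-i}\sum_{a=1}^d(A_j)_{ab}\,e_{j+1,a}.
\end{equation}
When $R=\bigO$, this is a $W$-free object of $\MF$ with an action of $\bigO$. By Theorem \ref{FL}(2), $T(M(r,A))$ is then an $\bigO$-lattice of rank $d$ in a crystalline representation whose weights at $\sigma^{-j}$ are $r_{j,1},\dots,r_{j,d}$.

\begin{prop}\label{family}
Let $r$ and $A$ be as above, with $R=\OX$. There is a continuous $\tilde\rho:G_{K_0}\to\GL_d(R)$ such that $\tilde\rho_x\simeq T(M(r,A(x)))$ for all $x\in\varpi\bigO$.
\end{prop}

\begin{proof}
For an $R$-module $Q$ of finite cardinality, $M(r,A)\otimes_RQ$ is an object of $\MFtor$ of cardinality $|Q|^{df}$. Put $F(Q)=T(M(r,A)\otimes_RQ)$, which is an $R[G_{K_0}]$-module by functoriality. By Theorem \ref{FL}(1), $F$ is exact and $|F(Q)|=|Q|^d$.

Let $\m$ be the maximal ideal of $R$, and let $I\subset J\subset\m$ be open ideals. Generators of $J$ give an exact sequence $(R/I)^s\to R/I\to R/J\to0$. Applying $F$, we get
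\[
F(R/I)/JF(R/I)=F(R/J).
\]
As $F(R/\m)$ has dimension $d$ over $\F$, Nakayama's lemma shows that $F(R/I)$ is generated by $d$ elements. It has cardinality $|R/I|^d$, so it is free of rank $d$ over $R/I$. Hence $L=\varprojlim_nF(R/\m^n)$ is $R$-free of rank $d$, with continuous $G_{K_0}$-action, and $L/IL=F(R/I)$ for all open $I$. Taking $I=(X-x,p^n)$ and passing to the limit over $n$ gives $L/(X-x)L\simeq T(M(r,A(x)))$.
\end{proof}

\subsection{Periodic Flags}

The next proposition is the main step. Apart from the existence of a lattice, its proof is linear algebra.

\begin{prop}\label{diagonal}
Let $V$ be a crystalline $E$-representation of $G_{K_0}$ of dimension $d$, with Hodge--Tate weights in $[0,p-1]$. After replacing $K_0$ by a finite unramified extension and $E$ by a finite extension, there is an $E$-linear isomorphism of filtered $\varphi$-modules $D_\cris(V)\simeq M(r,A)[1/p]$, where every $A_j\in\GL_d(\bigO)$ is diagonal modulo $\varpi$.
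\end{prop}

\begin{proof}
\emph{Step 1: a lattice.} Let $D=D_\cris(V)$, let $M'\subset D$ be given by Theorem \ref{FL}(3), and put $M=\{m\in D:\bigO m\subset M'\}$. This is an $\bigO$-stable $W$-lattice, and $\varphi_i:=p^{-i}\varphi$ maps $\Fil^iM:=M\cap\Fil^iD$ into $M$. In any $\bigO$-bases of the $M_j$ adapted to the filtration, \eqref{matrix} therefore holds with $d\times d$ matrices $A_j$ over $\bigO$. The equality $t_N(D)=t_H(D)$ says that $\sum_jv_p(\det A_j)=0$, so each $A_j$ lies in $\GL_d(\bigO)$.

\emph{Step 2: a periodic flag.} Put $\bar M=M/\varpi M$. The $\varphi_i$ induce an $\F$-linear map $\gr\bar M_j\to\bar M_{j+1}$. It is an isomorphism, since its matrix is $A_j\bmod\varpi$. For a subspace $N\subset\bar M_j$, let
\[
\Phi(N)=\sum_i\varphi_i(N\cap\Fil^i\bar M_j)\subset\bar M_{j+1}
\]
be the image of $\gr N$. Then $\Phi$ preserves dimensions and inclusions, so it takes complete flags to complete flags. Thus $\Phi^f$ maps the finite set of complete flags in $\bar M_0$ to itself, and some flag is fixed by $\Phi^{nf}$ for some $n\ge1$.

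Replace $K_0$ by its unramified extension of degree $n$, enlarge $E$ to contain it, and extend scalars in $M$ accordingly. The new components are indexed by $\Z/nf\Z$. They are the old ones, with coefficients extended, repeated $n$ times with the same filtrations and maps $\varphi_i$. Write $f$ for the new degree. The orbit of our flag now gives complete flags
\[
0=N_{j,0}\subset N_{j,1}\subset\dots\subset N_{j,d}=\bar M_j
\]
such that $\Phi(N_{j,b})=N_{j+1,b}$ for all $j\in\Z/f\Z$ and all $b$.

\emph{Step 3: triangular form.} Let $r_{j,b}$ be the largest $i$ such that $\Fil^i\bar M_j$ meets $N_{j,b}\setminus N_{j,b-1}$, and pick $\bar e_{j,b}$ in this intersection. For each $i$, the $\bar e_{j,b}$ with $r_{j,b}\ge i$ form a basis of $\Fil^i\bar M_j$. Indeed, if a vector of $\Fil^i\bar M_j$ lies in $N_{j,b}\setminus N_{j,b-1}$, then $r_{j,b}\ge i$, so we can subtract a multiple of $\bar e_{j,b}$ and induct on $b$.

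Lift $\bar e_{j,b}$ to $e_{j,b}\in\Fil^{r_{j,b}}M_j$. By Nakayama's lemma these lifts are bases adapted to the filtration. Let $A_j\in\GL_d(\bigO)$ now denote the matrices in these bases. Since
\[
\varphi_{r_{j,b}}(\bar e_{j,b})\in\Phi(N_{j,b})=N_{j+1,b},
\]
each $A_j$ is upper triangular modulo $\varpi$. In particular its diagonal entries are units.

\emph{Step 4: rescaling.} Adjoin to $E$ an element $\lambda$ with $\lambda^d=\varpi$, and use the basis $(\lambda^be_{j,b})_b$ of $D_j$. It is still adapted to the filtration, and the entry $(A_j)_{ab}$ gets multiplied by $\lambda^{b-a}$. The diagonal entries do not change. Those above the diagonal become divisible by $\lambda$. So do those below it, because they were divisible by $\lambda^d$ and $a-b\le d-1$. As $\lambda$ is a uniformizer of $E(\lambda)$, we are done.
\end{proof}

\section{The Main Theorem and Its Proof}

\begin{thm}[\textbf{Main Theorem}; Gao--Liu \cite{GL14}]
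Let $p$ be any prime, $K_0/\Qp$ finite unramified, and $\rho:G_{K_0}\to\GL_d(\Qpbar)$ crystalline. Assume that for every $\tau:K_0\to\Qpbar$ there is an integer $a_\tau$ with $\HT_\tau(\rho)\subseteq[a_\tau,a_\tau+p-1]$. Then $\rho$ is potentially diagonalizable.
\end{thm}

\begin{proof}
Choose a crystalline character $\chi$ with $\HT_\tau(\chi)=\{a_\tau\}$ for all $\tau$; a product of powers of the conjugates of a Lubin--Tate character will do. For $E$ large enough, $\rho$ and $\chi$ are defined over $E$ \cite[Lemme 2.2.1.1]{BM02}. Then $V=\rho\otimes\chi^{-1}$ has weights in $[0,p-1]$. Potential diagonalizability may be checked over a finite extension of $K_0$, so by Proposition \ref{diagonal} we may assume that
\[
D_\cris(V)\simeq M(r,\Delta+\varpi B)[1/p],
\]
where each $\Delta_j\in\GL_d(\bigO)$ is diagonal and each $B_j$ has entries in $\bigO$.

The matrices $\Delta_j+XB_j$ are invertible over $\OX$. Proposition \ref{family} gives $\tilde\rho:G_{K_0}\to\GL_d(\OX)$ with
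\[
\tilde\rho_x\simeq T(M(r,\Delta+xB))\qquad\text{for all }x\in\varpi\bigO.
\]
These specializations are all crystalline with weights $r$. By Lemma \ref{disc}, applied to $\tilde\rho\otimes\chi$, the representation $\tilde\rho_\varpi\otimes\chi$ connects to $\tilde\rho_0\otimes\chi$.

By Theorem \ref{FL}(2) and the full faithfulness of $D_\cris$, we have $\tilde\rho_\varpi[1/p]\simeq V$ over $E$. So $\tilde\rho_\varpi\otimes\chi$ is a stable lattice in $\rho$. At the other end, $M(r,\Delta)$ is a direct sum of $d$ objects of rank one over $W\otimes_{\Zp}\bigO$. Since $T$ is additive, $\tilde\rho_0\otimes\chi$ is a sum of crystalline characters. This proves the theorem.
\end{proof}

\begin{rem}
Take $K_0=E=\Qp$ and $d=1$. The reductions modulo $p$ of $M(0,1)$ and $M(p-1,1)$ are not isomorphic, yet $T$ sends both to the trivial character. This is the failure of full faithfulness that nilpotence excludes in \cite{GL14}. It is harmless above, because both the flag and the line are constructed before $T$ is applied.
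\end{rem}

\end{document}
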